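\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\Whp}{\textbf{Whp}}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rec}{rec}
\newcommand{\stage}[3]{\paragraph{#1}\hfill{\small Time: #2 $|$ Budget: #3}\\}

\title{Optimal budgets at the hitting time}
\author{Claude}
\date{Autonomous unpublished manuscript}

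\begin{document}
\maketitle

\begin{abstract}
In the budget-constrained random graph process of Frieze, Krivelevich and
Michaeli, the edges of $K_n$ are shown in random order to a player, Builder,
who chooses online which of them to purchase. For several classical spanning
properties we determine, up to $o(n)$, the least budget with which Builder can
obtain the property, with high probability, at the very step at which it
appears in the process.
\begin{itemize}
\item For minimum degree $k$, and for $k$-vertex-connectivity when $k\ge2$, it
is $\fc_kn$, where $\fc_k=\frac k2+\frac1{2e}\sum_{j>k}\binom{j-k+1}{2}/j!$.
\item For Hamiltonicity it is $\fh n$, where $\fh$ is given by an explicit
variational formula and satisfies $1.264<\fh<1.277$.
\item For a perfect matching it is $(\frac54-\frac1{2e})n$. This is more than
twice the budget that suffices slightly after the hitting time.
\end{itemize}
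\end{abstract}

\section{Introduction}
\subsection{The model}
Order the edges of $K_n$ uniformly at random, and let $G_t$ consist of the first
$t$ of them. Write $\tau_k$ for the first $t$ at which $G_t$ has minimum degree
$k$. With high probability (\whp{}), the process becomes $k$-vertex-connected
at step $\tau_k$ and, for even $n$, acquires a perfect matching at step
$\tau_1$~\cite{BT85}. It becomes Hamiltonian at step
$\tau_2$~\cite{AKS85,Bol84}. By then it has about $n\log n/2$ edges, although
each of these properties has a witness with $O(n)$ edges.

Frieze, Krivelevich and Michaeli~\cite{FKM} asked how sparse a witness can be
if it must be selected online. A player called \defn{Builder} sees the edges
one at a time, and either purchases the current edge or loses it for good. His
graph after $t$ steps is $B_t$. A \defn{$(t,b)$-strategy} is a rule for making
these decisions during the first $t$ steps which never purchases more than $b$
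edges. It may use everything seen so far, as well as private randomness.

We say that a property $\cP$ has \defn{budget constant $c$ at $\tau_k$} if for
every $\eps>0$ both of the following hold:
\begin{itemize}
\item some $(\tau_k,(c+\eps)n)$-strategy satisfies
$\lim_{n\to\infty}\pr(B_{\tau_k}\in\cP)=1$;
\item every $(\tau_k,(c-\eps)n)$-strategy satisfies
$\limsup_{n\to\infty}\pr(B_{\tau_k}\in\cP)<1$.
\end{itemize}
Thus $cn$ is the price of succeeding \whp{}. In the second item one cannot in
general ask for the limit to be $0$: for minimum degree $1$, a budget of
$(\frac12+\eps)n$ already gives a success probability bounded away from
zero~\cite{KL}.

\subsection{Our results}
We start with minimum degree and connectivity. It is shown in~\cite{FKM} that a
budget of $(\mathfrak o_k+o(1))n$ suffices for minimum degree $k$ at $\tau_k$,
and for $k$-vertex-connectivity if $k\ge3$. Here
$\mathfrak o_1,\mathfrak o_2,\mathfrak o_3=\frac34,\frac{11}8,\frac{63}{32}$,
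and $\mathfrak o_k-k/2$ is of order $\sqrt k$. For minimum degree, Katsamaktsis
and Letzter~\cite{KL} proved that $\frac34$ is the budget constant when $k=1$,
and lowered the upper bound to $k/2+2^{-k}$ when $k\ge2$. Our first theorem
gives the exact value. Let
\begin{equation}\label{eq:ck}
 \fc_k=\frac k2+\frac1{2e}\sum_{j>k}\frac1{j!}\binom{j-k+1}{2}.
\end{equation}

\begin{theorem}[Minimum degree and vertex-connectivity]\label{thm:deg}
For every $k\ge1$, minimum degree at least $k$ has budget constant $\fc_k$ at
$\tau_k$. For every $k\ge2$, so does $k$-vertex-connectivity.
\end{theorem}

The first values are $\fc_1=\frac34$, $\fc_2=\frac54-\frac1{2e}\approx1.066$ and
$\fc_3=\frac94-\frac2e\approx1.514$, and $\fc_k-k/2\sim1/(2e(k+1)!)$ as
$k\to\infty$. The case of $2$-connectivity was left open in~\cite{FKM}, with the
suggestion that the answer might exceed $\frac{11}8$.

We turn to Hamiltonicity. By~\cite{FKM}, a budget of $Cn$ suffices at $\tau_2$
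for some large constant $C$, and Anastos~\cite{Ana} observed that $C$ cannot be
taken arbitrarily close to $1$. Optimising $C$ is one of the problems posed
in~\cite{FKM}.

\begin{theorem}[Hamiltonicity]\label{thm:ham}
Hamiltonicity has budget constant $\fh$ at $\tau_2$, where $\fh$ is defined
in~\eqref{eq:h}. Moreover,
\[ 1.264<2-\frac2e\le\fh<1.277. \]
\end{theorem}

We have no closed form for $\fh$. It is the maximum, over one real parameter, of
an exponentially convergent series indexed by finite trees, so it can be
computed to any precision.

Finally, a perfect matching can be built with budget $(1+\eps)n/2$ in
$(1+\eps)n\log n/2$ steps~\cite{Ana,FKM}. At the hitting time it turns out to be
more expensive than a spanning tree.

\begin{theorem}[Perfect matchings]\label{thm:pm}
For even $n$, containing a perfect matching has budget constant
$\fc_2=\frac54-\frac1{2e}$ at $\tau_1$.
\end{theorem}

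In all three theorems we show that for $\eps\le1$, a budget that is $\eps n$
below the threshold leads to failure with probability at least
$\eps^2/22-o(1)$. For minimum degree $1$ the bound $\eps^3/100$ was obtained
in~\cite{KL}.

\subsection{Tools and techniques}
\paragraph{The first edges}
Let $F$ be the forest formed by the first edge at each vertex. If Builder
rejects the first edge at $v$, and $v$ turns out to be the slowest vertex of
the process, then he fails. This forces him to purchase almost all of $F$. The
constant $\fc_k$ is the cost of completing $F$ to a graph of minimum degree $k$.

\paragraph{The last edge}
The edge shown at step $\tau_k$ joins the last deficient vertex to a uniformly
random vertex $w$, and Builder must be ready for almost every $w$. For a perfect
matching, this means that almost no vertex may have a neighbour of degree $1$.
For a Hamilton cycle, almost no vertex may have two neighbours of degree $2$.
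The latter obstruction is the one found by Anastos~\cite{Ana}; it is also
familiar from graphs that are Hamiltonian-connected from a vertex~\cite{CN81}.

\paragraph{Slots, ports and a reservoir}
Our main work is to show that nothing else has to be paid for. Builder first
purchases $F$ and does nothing more. Knowing its components, he plans an optimal
completion, and realises almost all of it greedily in a linear number of steps.
The local conditions above then provide a long alternating path from almost
every vertex. A small set of \emph{ports} meets these paths and is attached to
a small expander, the \emph{reservoir}. An edge that arrives too late for any
reaction can still be used, by switching along an alternating path that was
purchased in advance.

\subsection{Related work}
Besides the results already quoted, optimal budgets in $(1+o(1))n\log n/2$ steps
are known for $k$-connectivity (Lichev~\cite{Lic}) and for Hamiltonicity
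(Anastos~\cite{Ana}). Factors and powers of Hamilton cycles are studied
in~\cite{EGNS}, and fixed subgraphs in~\cite{FKM,ILS,AEPS}.

Several of our ingredients come from these papers. Greedy completion of degrees
is used in~\cite{FKM,Lic}. Purchasing the first edge at every vertex, and
relying on $k-1$ further edges to arrive after the linear phase, is the idea
behind the strategy of~\cite{KL}. That strategy fills up degrees while $F$ is
still arriving, whereas ours waits. Absorbing paths into a small robustly
Hamiltonian subgraph, after rerouting them to take in the last vertices, is the
approach of~\cite{Ana}. The forest $F$ is the first of the nearest neighbour
graphs studied by Cooper and Frieze~\cite{CF95}.

\subsection{Paper organisation and notation}
Section~\ref{sec:prelim} collects preliminaries. In Section~\ref{sec:forest} we
describe $F$ and define $\fh$. Section~\ref{sec:upper} gives the strategies and
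Section~\ref{sec:lower} the matching lower bounds. Open problems appear in
Section~\ref{sec:conclude}.

Logarithms are natural, $x^+=\max\{x,0\}$, and $V$ is the vertex set of $K_n$.
A graph $J$ has $|J|$ vertices and $e(J)$ edges. We write $N(A)$ for the
external neighbourhood of a vertex set $A$, and $d_P(v)$ for the number of edges
of $P$ at $v$. Inessential roundings are ignored. Chernoff bounds for binomial
and Poisson variables (see~\cite{JLR}) are used freely.

\section{Preliminaries}\label{sec:prelim}
\subsection{The random graph process}
We work in continuous time. Each pair of vertices \defn{arrives} at an
independent exponential time of mean $n$, and $G(s)$ is the graph of pairs that
have arrived by time $s$. The order of arrival is uniform, and is independent of
the sorted list of arrival times. Builder can therefore generate the clock
himself, and the game is unchanged. Let $\sigma_k$ be the time of step $\tau_k$,
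and put
\[ s_-=\log n+(k-\tfrac32)\log\log n,\qquad s_+=2\log n. \]

\begin{lemma}\label{lem:process}
Fix $k,r,K_1\ge1$ and $s_1>0$. Call a vertex \defn{thin} if fewer than $K_1$
edges at it arrive during $(s_1,s_-]$. The following hold \whp{}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $s_-<\sigma_k<s_+$, and just before $\sigma_k$ exactly one vertex has
degree less than $k$.
\item $G(s_1)$ has $O(n)$ edges, $(e^{-s_1}+o(1))n$ isolated vertices, maximum
degree at most $\log n$, and at most $\log n$ cycles of length at most $r$.
\item At every vertex, at least $k-1$ edges arrive during $(s_1,s_-]$.
\item In $G(s_+)$, every ball of radius $r$ spans at most one cycle, and spans
none if its centre is thin.
\end{enumerate}
\end{lemma}

\begin{proof}
Erd\H{o}s and R\'enyi~\cite{ER61} showed that
$\sigma_k-\log n-(k-1)\log\log n$ is bounded in probability, which gives the
bounds in (a). If the rest of (a) fails, then two vertices of degree less than
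$k$ in $G(s_-)$ are adjacent in $G(s_+)$. The expected number of such pairs is
$n^2\cdot(s_+/n)\cdot n^{-2+o(1)}=o(1)$. Part (b) is standard. For $k\ge2$, a
given vertex violates (c) with probability
$O(e^{-s_-}\log^{k-2}n)=o(1/n)$.

For (d), a ball with two cycles contains a subgraph with $j\le4r+1$ vertices and
$j+1$ edges, and the expected number of these is $n^{-1+o(1)}$. A ball with a
cycle contains a subgraph through its centre with $j\le2r+1$ vertices and $j$
edges. The expected number of these is $n^{o(1)}$, and given the presence of
one, each of its vertices is thin with probability $n^{-1+o(1)}$.
\end{proof}

\subsection{Rotations, expanders, and boosters}
A graph is \defn{$a$-joined} if it has an edge between any two disjoint sets of
at least $a$ vertices. The next lemma is a variant of a standard way of finding
an expander in such a graph (see~\cite{Kri19}).

\begin{lemma}\label{lem:expander}
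Let $K\ge2$, let $0<\gamma\le1/(10K+10)$ and let $m$ be large. Every
$\gamma m$-joined graph on $m$ vertices has an induced subgraph $\Gamma$, with
vertex partition $R=R_0\cup R_1$, such that $|R|>(1-\gamma)m$, $|R_1|\ge0.45m$
and
\begin{equation}\label{eq:expand}
 |N_\Gamma(A)\cap R_0|\ge K|A|\qquad\text{for all $A\subseteq R$ with
 $|A|\le\gamma m$.}
\end{equation}
\end{lemma}

\begin{proof}
Split the vertices into halves $A_0,A_1$. Let $Y$ be a largest set with
$|Y|\le2\gamma m$ and $|N(Y)\cap A_0|\le K|Y|$. At least
$m/2-2(K+1)\gamma m\ge\gamma m$ vertices of $A_0$ lie outside $Y\cup N(Y)$, so
$|Y|<\gamma m$. Put $R_i=A_i\sm Y$. If $A$ violated~\eqref{eq:expand}, then
$Y\cup A$ would contradict the choice of $Y$.
\end{proof}

We also need P\'osa's rotation argument~\cite{Pos76,Kri16} in the presence of
prescribed edges. Let $M$ be a set of disjoint pairs of vertices of a graph
$\Gamma$. An \defn{$M$-path} or \defn{$M$-cycle} is a path or cycle in
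$\Gamma\cup M$ that traverses every pair of $M$ which it meets. A
\defn{booster} is a non-edge of $\Gamma$ whose addition creates a spanning
$M$-cycle or increases the maximum length of an $M$-path.

\begin{lemma}\label{lem:boost}
Let $a\ge1$, and let $\Gamma$ be a connected graph in which
$|N(A)\sm V(M)|\ge2|A|$ whenever $|A|\le a$. Then there is a spanning
$M$-cycle, or there are at least $a^2/2$ boosters.
\end{lemma}

\begin{proof}
Let $Q=(v_0,\dots,v_j)$ be a longest $M$-path. Every neighbour of $v_j$ lies on
$Q$, as otherwise we could append it, followed by its partner in $M$ if it has
one. In particular $j\ge2$. If $v_i\notin V(M)$ is adjacent to $v_j$ and
$i<j-1$, then $(v_0,\dots,v_i,v_j,\dots,v_{i+1})$ is again a longest $M$-path.
Let $A$ consist of $v_j$ and all endpoints obtained by repeating such rotations
with $v_0$ fixed.

Every $y\in N(A)\sm V(M)$ has a $Q$-neighbour in $A$. Indeed, an edge deleted in
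a rotation has an end in $A$. So if neither $y$ nor its $Q$-neighbours are in
$A$, then $y$ has the same neighbours on every rotated path. Rotating a suitable
path at $y$ now puts one of them in $A$, a contradiction. Since $v_j$ has only
one $Q$-neighbour, $|N(A)\sm V(M)|<2|A|$, and hence $|A|>a$.

Repeating this with each vertex of $A$ as the fixed end, we get at least $a^2/2$
pairs that close a longest $M$-path into an $M$-cycle. If such a cycle is not
spanning, some vertex $z$ on it has a neighbour $y$ off it. Delete a cycle edge
at $z$ that is not in $M$, and append $y$ and its partner, if any. This gives a
longer $M$-path. So unless a spanning $M$-cycle already exists, all these pairs
are non-edges and boosters.
\end{proof}

\section{The random nearest neighbour forest}\label{sec:forest}
\subsection{Components and degrees}
Recall that $F$ consists of the first edge to arrive at each vertex. When an
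edge of $F$ arrives, it either joins two isolated vertices or attaches an
isolated vertex to an existing component. In particular, $F$ is a forest.

For $x\in(0,1)$ let $\cT_x$ be the following random tree. It has two adjacent
roots, both labelled $x$, and each is regarded as the parent of the other.
Independently, every vertex with label $y$ has further neighbours, its
\defn{children}, whose labels form a Poisson process of rate $1$ on $(0,y)$. The
expected number of descendants of a root in generation $g$ is $x^g/g!$, so
$\cT_x$ is almost surely finite. For an unlabelled tree $T$ with $j\ge2$
vertices define
\begin{equation}\label{eq:rho}
 \rho(T)=\int_0^1\frac x2\,\pr(\cT_x\cong T)\,dx
 =\frac{\rec(T)}{2(j-2)!}\int_0^1xe^{-2x}(1-e^{-x})^{j-2}\,dx.
\end{equation}
Here $\rec(T)$ counts the sequences $(p_3,\dots,p_j)$ with $1\le p_i<i$ for
which the edges $\{1,2\}$ and $\{i,p_i\}$ form a copy of $T$. To see the second
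equality, list the vertices by decreasing label. For each sequence of parents,
the labels $x=x_1=x_2>x_3>\dots>x_j$ have density $\exp(-\sum_ix_i)$.

Under the weight $\frac x2\,dx$, the intensity $\mu(y)$ of vertices with label
$y$ satisfies $\mu(y)=y+\int_y^1\mu$. Hence $\mu\equiv1$, and so
$\sum_T\rho(T)|T|=1$. In other words, a typical vertex has a uniform label $y$,
one parent, and a Poisson number of children with mean $y$. Its degree $D$
satisfies
\[
 \pr(D=d)=\int_0^1e^{-y}\frac{y^{d-1}}{(d-1)!}\,dy=\frac1e\sum_{j\ge d}\frac1{j!}
 \qquad(d\ge1).
\]
Exchanging the order of summation gives
\begin{equation}\label{eq:ckD}
 \fc_k=\tfrac k2+\tfrac12\E(D-k)^+=\tfrac12\E\max\{D,k\}.
\end{equation}
From $\E D=\frac32$, $\pr(D=1)=1-\frac1e$ and $\pr(D=2)=1-\frac2e$ we also get
\begin{equation}\label{eq:moments}
 \pr(D\ge3)=\tfrac3e-1,\qquad \E(D-2)^+=\tfrac12-\tfrac1e,\qquad
 \E(D-3)^+=\tfrac32-\tfrac4e.
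\end{equation}

\begin{lemma}\label{lem:forest}
For every tree $T$ with at least two vertices, \whp{} $F$ has $(\rho(T)+o(1))n$
components isomorphic to $T$.
\end{lemma}

\begin{proof}
Fix distinct vertices $v_1,\dots,v_j$ and a sequence $(p_i)$ as above. Condition
on $v_1v_2$ arriving at time $u_1=u_2$ and on $v_iv_{p_i}$ arriving at time
$u_i$, where $u_2<\dots<u_j$. For each remaining vertex $y$, let $\zeta_y$ be
the first arrival time of a pair from $y$ to another remaining vertex. Our tree
is a component of $F$ exactly when each pair $v_iy$ arrives after
$\max\{u_i,\zeta_y\}$, and each other pair $v_iv_{i'}$ arrives after
$\max\{u_i,u_{i'}\}$. The latter condition has probability $1-o(1)$. Given the
$\zeta_y$, the former has probability
$\exp(-\frac1n\sum_i\sum_y\max\{u_i,\zeta_y\})$.

The $\zeta_y$ are exponential with mean $1+o(1)$, and by
Lemma~\ref{lem:process}(b) their empirical distribution converges to the
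standard exponential one. So $\frac1n\sum_y\max\{u,\zeta_y\}\to u+e^{-u}$ in
probability. Each component is counted twice, according to the order of
$v_1,v_2$. By dominated convergence, the expected number of components
isomorphic to $T$, divided by $n$, tends to
\[
 \frac{\rec(T)}2\int_{0<u_2<\dots<u_j}\ \prod_{i=1}^j\exp(-u_i-e^{-u_i})\,
 du_2\cdots du_j .
\]
Substituting $x_i=e^{-u_i}$ shows that this equals $\rho(T)$. The same
computation for two disjoint trees gives the product of the two limits, and
Chebyshev's inequality completes the proof.
\end{proof}

Since $\sum_T\rho(T)|T|=1$, for every $\delta>0$ there is $L$ such that \whp{}
the components of $F$ with more than $L$ vertices cover at most $\delta n$
vertices. Consequently, if $g$ is a graph parameter that is additive over
components and $|g(T)|\le C|T|$, then \whp{}
$g(F)=(\sum_T\rho(T)g(T)+o(1))n$. The error is uniform over all such $g$ for a
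given $C$. In particular, \whp{},
\begin{equation}\label{eq:degsum}
 \frac12\sum_v\max\{d_F(v),k\}=(\fc_k+o(1))n.
\end{equation}

\subsection{Plans}
A \defn{plan} for a forest $J$ is a pair $(P,Z)$, with $P\subseteq E(J)$ and
$Z\subseteq V(J)$, such that
\begin{itemize}
\item $d_P(v)\le2$ for every vertex $v$;
\item every edge outside $P$, called a \defn{chord}, has both ends in $Z$;
\item every vertex with $d_P(v)=2$ has a $P$-neighbour in $Z$.
\end{itemize}
One should think of $P$ as the part of a future Hamilton cycle that lies in $J$,
and of $Z$ as the set of vertices that will have degree at least $3$. Let $q(v)$
be the number of chords at $v$, and let $n_i$ be the number of vertices with
exactly $i$ $P$-neighbours in $Z$. Define
\[
 \cost(P,Z)=|J|+\frac12\sum_{v\in Z}\max\{1,q(v)\},\qquad
 \beta(P,Z)=n_0-\sum_{v\in Z}(2-d_P(v)).
\]
The cost is the number of edges in the intended graph. The number $\beta$
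compares the vertices that still need a cycle neighbour in $Z$ with the room
available at $Z$. Since $\sum_{v\in Z}d_P(v)=n_1+2n_2$,
\begin{equation}\label{eq:beta}
 \beta=|J|-2|Z|+n_2,\qquad\text{and}\qquad -|J|\le\beta\le|J|.
\end{equation}
We want to minimise the cost subject to $\beta\le0$. Introducing a Lagrange
multiplier $\lambda\in[0,\frac12]$, let $f_\lambda(J)$ be the minimum of
$\cost+\lambda\beta$ over all plans for $J$, and put
\begin{equation}\label{eq:h}
 \fh=\max_{0\le\lambda\le1/2}\ \sum_T\rho(T)f_\lambda(T).
\end{equation}

\begin{lemma}\label{lem:plans}
Let $J$ be a forest and let $\lambda\in[0,\frac12]$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f_\lambda$ is additive over components and $0\le f_\lambda(J)\le3|J|$.
Every edge $e$ of $J$ satisfies
$f_\lambda(J-e)\le f_\lambda(J)\le f_\lambda(J-e)+1$.
\item If the components of $J$ have at most $L$ vertices, then $J$ has a plan
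with $\beta\le0$ and $\cost\le\max_\lambda f_\lambda(J)+L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Additivity is clear. The bounds follow from~\eqref{eq:beta} and from the
plan $(\varnothing,V(J))$. Deleting an edge from $J$, and from $P$ if it is
there, increases neither the cost nor $n_2$. Adding a vertex $v$ to $Z$ changes
$\beta$ by at most $d_P(v)-2\le0$. So we may insert $e$ as a chord, adding its
ends to $Z$, at an extra cost of at most $1$.

(b) If $\beta>0$, then some $v\notin Z$ has no $P$-neighbour in $Z$, and thus
$d_P(v)\le1$. Adding $v$ to $Z$ raises the cost by $\frac12$ and lowers $\beta$
by at least $1$. Hence for $\lambda=\frac12$ some optimal plan has $\beta\le0$.
Let $\lambda^*$ be the least $\lambda$ with this property; it exists because
there are finitely many plans. If $\lambda^*=0$, we are done. Otherwise, letting
$\lambda$ increase to $\lambda^*$ shows that some plan with $\beta>0$ is also
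optimal for $\lambda^*$. Pass from one of these plans to the other, one
component at a time. Each intermediate plan is optimal for $\lambda^*$, and
$\beta$ changes by at most $2L$ per step. So one of them has $-2L\le\beta\le0$,
and its cost is $f_{\lambda^*}(J)-\lambda^*\beta\le f_{\lambda^*}(J)+L$.
\end{proof}

By part (a) and~\eqref{eq:rho}, trees with more than $L$ vertices contribute
$O(L^2(1-1/e)^L)$ to the series in~\eqref{eq:h}. Also, \whp{},
\begin{equation}\label{eq:hF}
 \max_\lambda f_\lambda(F)=(\fh+o(1))n.
\end{equation}

\begin{proposition}\label{prop:num}
$2-2/e\le\fh<1.277$.
\end{proposition}

\begin{proof}
By~\eqref{eq:beta}, every plan for a tree $T$ satisfies
\begin{equation}\label{eq:quarter}
 \cost+\lambda\beta=\frac54|T|+\frac12\sum_v(q(v)-1)^++\frac{n_2}4
 +\Big(\lambda-\frac14\Big)\beta .
\end{equation}
As $q(v)\ge d_T(v)-2$, the choice $\lambda=\frac14$ gives
$\fh\ge\frac54+\frac12\E(D-3)^+=2-\frac2e$.

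For the upper bound, fix $\lambda$. We construct a plan for $\cT_x$. Call a
vertex \emph{heavy} if its degree is at least $3$, and \emph{light} otherwise.
Put both roots in $Z$ and the edge between them in $P$, and proceed downwards.
At a vertex $v$, put as many edges to children in $P$ as the condition
$d_P(v)\le2$ allows, including one to a light child if there is such a child.
Put all children of $v$ in $Z$, with one exception: if $d_P(v)=2$, then the
chosen light child is left out, provided that the other $P$-neighbour of $v$ is
in $Z$.

A vertex that is left out of $Z$ is light and meets no chord, so this is a plan.
Heavy vertices have $q(v)=d(v)-2$ and light ones have $q(v)\le1$. So the first
two terms of~\eqref{eq:quarter} contribute exactly $2-2/e$ to the series. A
vertex is counted by $n_2$ only if it has children and they are all heavy. The
heavy children of a vertex labelled $y$ are Poisson with mean
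$\psi(y)\le\int_0^yz^2/2\,dz=y^3/6$. Hence the third term contributes at most
\[
 \frac14\int_0^1e^{-y}\big(e^{\psi(y)}-1\big)\,dy
 \le\frac{e^{1/6}}4\int_0^1e^{-y}\frac{y^3}6\,dy
 =\frac{e^{1/6}}4\Big(1-\frac8{3e}\Big)<0.00562 .
\]

It remains to control $\beta$. Split each path of $P$, including the trivial
ones, into two \emph{strands}: the sequences of its vertices in odd and in even
positions. The third condition on a plan says that no two consecutive vertices
of a strand lie outside $Z$, and $n_2$ counts the consecutive pairs inside $Z$.
By~\eqref{eq:beta}, a strand contributes to $\beta$ its number of vertices
outside $Z$ minus its number of runs inside $Z$. This is $-1$, $0$ or $1$.

Call a strand \emph{free} if it meets no chord. Redefine $Z$ on every free strand
so that membership alternates. We still have a plan, and the first three terms
of~\eqref{eq:quarter} do not increase. A free strand of even order now
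contributes $0$ to $\beta$. One of odd order contributes $\pm1$ as we please,
and we choose the sign opposite to that of $\lambda-\frac14$.

Every chord has a heavy end. So by~\eqref{eq:moments}, the density of vertices
meeting chords, and hence that of non-free strands, is at most
$\pr(D\ge3)+\E(D-2)^+=\frac2e-\frac12<0.23576$. The trees with two and three
vertices have, respectively, two and one free strands of odd order.
By~\eqref{eq:rho}, these strands have density
\[
 \int_0^1x(2e^{-2x}-e^{-3x})\,dx=\frac{1-3e^{-2}}2-\frac{1-4e^{-3}}9>0.20801 .
\]
As $|\lambda-\frac14|\le\frac14$, the last term of~\eqref{eq:quarter} contributes
less than $0.02775/4<0.00694$. Altogether,
$\fh<1.26425+0.00562+0.00694<1.277$.
\end{proof}

\section{Spanning subgraphs: strategies}\label{sec:upper}
For minimum degree $1$ Builder purchases $F$, which has $(\fc_1+o(1))n$ edges
by~\eqref{eq:degsum}. For $k\ge2$, minimum degree $k$ follows from
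$k$-vertex-connectivity. We treat the three remaining goals together:
\begin{itemize}
\item[(C)] $k$-vertex-connectivity, with $k\ge2$ and $c=\fc_k$;
\item[(H)] Hamiltonicity, with $k=2$ and $c=\fh$;
\item[(M)] a perfect matching, with $k=1$ and $c=\fc_2$.
\end{itemize}
Given $\eps>0$, put $K=k+4$ and choose positive constants
$\gamma,\alpha,1/L,1/\ell,\eta$ in this order, each sufficiently small in terms
of $k$, $\eps$ and the preceding ones. Set
\[
 s_0=\log\frac1\alpha,\quad s_1=s_0+\frac{2K}{\eta^2},\quad
 r_0=2\ell+\frac1\eta+1,\quad r=2r_0+2,\quad
 K_0=\Big\lceil\frac4\alpha\Big\rceil,\quad K_1=K_0+2k+2.
\]
We use Lemma~\ref{lem:process} with these values. Builder gives up if his budget
runs out, or if one of the \whp{} statements in Stages I--III fails.

\subsection{The five stages}
\stage{Stage I (Purchasing the forest)}{$[0,s_0]$}{$e(J)+2\alpha n$}
Builder purchases only the edges of $F$. He keeps purchasing edges of $F$ until
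time $s_1$, and we charge all of them to this stage. Let $V_0$ be the set of
isolated vertices at time $s_0$, so that $m:=|V_0|\sim\alpha n$ \whp{}. Let $J$
be the union of those components of his graph at time $s_0$ that have between
$2$ and $L$ vertices. \Whp{} the larger components cover at most $\gamma m/2$
vertices. Every edge of $F$ outside $J$ is the first edge of a vertex outside
$J$, so there are at most $2\alpha n$ of them.

Builder now gives \defn{slots} to the vertices of $J$. Each slot has a type, and
each type is paired with one type, which is itself unless stated otherwise.
\begin{itemize}
\item[(C)] A vertex $v$ gets $(k-d_J(v))^+$ slots, all of one type.

\item[(M)] Let $P$ be a matching in $J$ that covers all non-leaves. (Root each
component and, going downwards, match each unmatched vertex to one of its
children, if it has any.) Each leaf gets one slot. This is a \emph{chord slot}
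if the leaf is covered by $P$, and a \emph{factor slot} otherwise. These are the
two types.

\item[(H)] Let $(P,Z)$ be the plan from Lemma~\ref{lem:plans}(b). Each vertex
$v$ gets $2-d_P(v)$ \emph{factor slots}, and each $v\in Z$ with $q(v)=0$ also
gets a \emph{chord slot}. Chord slots form one type. Call a vertex \emph{needy}
if it has no $P$-neighbour in $Z$; such a vertex has a factor slot. Since
$\beta\le0$, we can assign to each needy vertex its own factor slot at $Z$. We
do this so that a needy vertex in $Z$ is assigned one of its own slots. Give
type $\mathsf a$ to one factor slot of each needy vertex outside $Z$, and give
type $\bar{\mathsf a}$ to the slots assigned to these vertices. These two types
are paired with each other. The other factor slots get type $\mathsf b$ if they
are at $Z$, and type $\mathsf c$ if not. Thus every needy vertex has a slot of
type $\mathsf a$ or $\mathsf b$, and these types are paired only with slots at
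$Z$.
\end{itemize}
A vertex has at most $K$ slots, and paired types have equally many slots. In
case (H), the sum of $e(J)$ and half the number of slots is $\cost(P,Z)$. In
cases (C) and (M) it is $\frac12\sum_{v\in V(J)}\max\{d_J(v),k,2\}$. By
Lemma~\ref{lem:plans}, \eqref{eq:hF} and~\eqref{eq:degsum}, this sum is \whp{}
at most $(c+o(1))n$.

\stage{Stage II (Slots and reservoir)}{$(s_0,s_1]$}{$\frac12\#\text{slots}+2\alpha n/\gamma^2$}
Builder purchases every edge whose ends have open slots of paired types, and
closes one such pair of slots. While two paired types are each open at
$2\eta n$ or more vertices, these purchases occur at rate at least
$(\eta^2n^2-O(n))/n\ge\eta^2n/2$. If this lasted throughout the stage, there
would \whp{} be more than $Kn/2$ purchases, which is impossible. So \whp{} only
$O(\eta n)$ slots remain open, with an implied constant depending only on $k$.

He also purchases all edges inside $V_0$ that arrive by time
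$s_0+2/(\gamma^2\alpha)<s_1$. \Whp{} there are at most $2\alpha n/\gamma^2$ of
them. They fail to form a $\gamma m$-joined graph with probability at most
$4^m\exp(-2m^2/(\alpha n))=o(1)$. Let $\Gamma$ and $R=R_0\cup R_1$ be given by
Lemma~\ref{lem:expander}; this is the \defn{reservoir}. Note that $\Gamma$ is
$\gamma m$-joined and has minimum degree at least $K$, and that
$|R_1|\ge0.4\alpha n$. Put $W=V\sm R$.

\stage{Stage III (Choosing the ports)}{$0$}{$0$}
Let $H$ be the graph on $W$ formed by $J$ and the edges that closed slots. Its
maximum degree is at most $\Delta=L+K$. In cases (H) and (M), add to $P$ the
edges that closed factor slots, so that $P$ has maximum degree at most $k$. In
case (H), then delete $O(\eta n)$ edges from $P$, and from $H$, so that $P$
becomes a union of paths with at most $1/\eta$ vertices each. This is possible
because $P$ has at most $\log n$ cycles of length at most $1/\eta$.

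Call a vertex of $J$ \emph{defective} if it has an open slot, meets a deleted
edge, or lies on a cycle of $H$ of length at most $4\ell$. There are $O(\eta n)$
such vertices. In case (C), a non-defective vertex has degree at least $k$ in
$H$. In cases (H) and (M), a non-defective vertex $v$ has $d_P(v)=k$, and it has
a $P$-neighbour which, unless defective, meets an edge of $H$ outside $P$. In
case (H) this is a $P$-neighbour in $Z$; in case (M) it is the partner of $v$.

\begin{claim}\label{cl:ports}
There is a set $S\subseteq W$ of at most $2\gamma m$ \defn{ports} with the
following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item In case \textup{(C)}, every $w\in W\sm S$ is joined to $S$ by $k$ paths in
$H$, of length at most $2\ell$, that are disjoint apart from $w$.
\item In cases \textup{(H)} and \textup{(M)}, $d_P(w)=k$ for all $w\in W\sm S$.
Moreover, every $w\in W$ with $d_P(w)=k$ is joined to a port by a path $Q_w$ in
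$H$ of odd length less than $2\ell$. The edges of $Q_w$ are alternately in and
not in $P$, starting with an edge of $P$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that $w\in V(J)$ is at distance more than $2\ell$ in $H$ from all
defective vertices. This excludes $O(\eta\Delta^{2\ell}n)$ vertices. In case
(C), fix $k$ non-backtracking walks of length $2\ell$ from $w$ with distinct
first edges. In the other cases, fix one alternating walk of length $2\ell$ from
$w$ that starts with an edge of $P$; it exists by the property stated before the
claim. As no short cycle is nearby, these walks are paths and are disjoint apart
from $w$.

Mark each vertex of $J$ independently with probability $\ell^{-1/2}$. Call $w$
\emph{served} if it is not excluded and each of its paths has a marked vertex an
odd number of steps from $w$. A vertex that is not excluded is unserved with
probability at most $ke^{-\sqrt\ell}$. Let $S'$ consist of the marked vertices,
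the unserved vertices of $J$, and the $H$-neighbours of the latter. Then
\[
 \E|S'|\le\ell^{-1/2}n+(\Delta+1)\big(ke^{-\sqrt\ell}+O(\eta\Delta^{2\ell})\big)n
 \le\gamma m/2.
\]
Fix an outcome with $|S'|\le\gamma m/2$ and put $S=S'\cup(W\sm V(J))$. Then
$|S|\le2\gamma m$. Every vertex of $W\sm S$ is served. For a served vertex, the
required paths are initial segments of those fixed above. For an unserved $w$
with $d_P(w)=k$, any edge of $P$ at $w$ will do as $Q_w$.
\end{proof}

From now on we condition on the history up to time $s_1$, assuming that it
satisfies Lemma~\ref{lem:process}(b) and all the statements above.

\stage{Stage IV (Attaching the ports)}{$(s_1,\sigma_k]$}{$9K\gamma n$}
A port is \defn{active} until $K$ edges between it and $R_1$ have arrived in
this stage. Builder purchases every edge that meets an active port. Given the
past, each such edge ends in $R_1$ with probability at least
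$(|R_1|-\log n-K)/n\ge\alpha/3$. This can happen at most $K|S|\le2K\gamma m$
times, so \whp{} he makes at most $9K\gamma n$ purchases.

\stage{Stage V (Sprinkling)}{$(s_1,s_1+6/(\gamma^2\alpha)]$}{$4\alpha n/\gamma^2$}
This stage runs alongside the beginning of Stage IV. Builder purchases every
edge inside $R$; \whp{} there are at most $4\alpha n/\gamma^2$ of them.

\medskip
In total, Builder \whp{} spends at most
$(c+o(1)+2\alpha+6\alpha/\gamma^2+9K\gamma)n\le(c+\eps)n$. It remains to show
that he succeeds.

\subsection{The ports at the hitting time}
Let $B^\circ$ be the graph of edges purchased in Stages I--IV, and let $X$ be
the set of ports that are still active at time $\sigma_k$. The vertices of $R$
have degree at least $k$ already at time $s_1$. Hence $\sigma_k$, $B^\circ$ and
$X$ do not depend on the pairs inside $R$ that arrive after $s_1$.

\begin{claim}\label{cl:hall}
\Whp{} there are pairwise disjoint triples in $R_1$, one for each port
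$y\notin X$, such that $y$ is joined in $B^\circ$ to all vertices of its triple.
\end{claim}

\begin{proof}
Let the process run on indefinitely, and for each port take the first $K$
vertices of $R_1$ that are joined to it after time $s_1$. These $K$-sets are
independent. Each is uniform in a set that misses at most $\log n$ of the
$m_1=|R_1|$ vertices of $R_1$. As $K\ge5$ and $|S|\le5\gamma m_1$, the
probability that for some $a$ the sets of $a$ ports cover fewer than $3a$
vertices is at most
\[
 \sum_{1\le a\le5\gamma m_1}\binom{m_1}a\binom{m_1}{3a}\Big(\frac{4a}{m_1}\Big)^{5a}
 \le\sum_{1\le a\le5\gamma m_1}\Big(\frac{Ca}{m_1}\Big)^a=o(1),
\]
where $C$ is an absolute constant. Hall's theorem gives disjoint triples for all
ports. For a port outside $X$, all $K$ edges have been purchased.
\end{proof}

\begin{claim}\label{cl:sparse}
\Whp{} every ball of radius $r$ in $B^\circ$ contains fewer than $K_0$ vertices
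of $X$, and contains no vertex of $X$ besides its centre if the centre is a thin
port.
\end{claim}

\begin{proof}
Let $X^-$ be the set of ports that receive fewer than $K$ edges to $R_1$ during
$(s_1,s_-]$. By Lemma~\ref{lem:process}(a), it suffices to prove the claim for
$X^-$ and $G(s_+)$.

For a fixed vertex $v$, the expected number of trees in $G(s_+)$ that contain
$v$ and have at most $rK_0$ edges is $(\log n)^{O(1)}$. Indeed, each further
vertex is attached either by one of at most $\log n$ edges of $G(s_1)$, or by
one of at most $n$ other pairs, each present with probability at most $s_+/n$.

Condition on the presence of such a tree. A port can lie in $X^-$ only if fewer
than $K$ of its pairs to $R_1$ outside the tree arrive during $(s_1,s_-]$. This
has probability at most $n^{-0.4\alpha+o(1)}\le n^{-\alpha/3}$. A port can be
thin only if fewer than $K_1$ of its pairs outside the tree arrive in that
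interval, which has probability $n^{-1+o(1)}$. For distinct ports, of which at
most one is required to be thin, these events concern disjoint sets of pairs.
So the two assertions fail with probabilities at most $n^{1-K_0\alpha/3+o(1)}$
and $n^{1-1-\alpha/3+o(1)}$, respectively. Both are $o(1)$.
\end{proof}

Let $x\in X$, and let $w$ be a neighbour of $x$ in $B^\circ$. Take the subgraph
of $B^\circ$ induced by the ball of radius $r$ around $x$, and delete $x$. Call
the pair $(x,w)$ \defn{clean} if the component of $w$ in the resulting graph is
a tree that contains no vertex of $X$ and no other neighbour of $x$. The
\defn{territory} $U(x,w)$ of a clean pair is the set of vertices within distance
$r_0$ of $w$ in $B^\circ-x$. It avoids $X$, and $U(x,w)\cup\{x\}$ induces a tree
in $B^\circ$ in which $x$ is a leaf.

\begin{claim}\label{cl:clean}
Distinct clean pairs have disjoint territories. \Whp{} every $x\in X$ is in at
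least $k$ clean pairs; in cases \textup{(H)} and \textup{(M)}, at least
$k-d_P(x)$ of these pairs are not edges of $P$.
\end{claim}

\begin{proof}
Suppose that $U(x,w)$ meets $U(x',w')$. If $x=x'$, then $w$ and $w'$ lie in the
same component, so $w=w'$. If $x\ne x'$, then there is a walk from $w$ to $x'$
of length at most $2r_0+1$ that avoids $x$. This contradicts the cleanness of
$(x,w)$.

Let $x\in X$. Builder has purchased every edge at $x$ that arrived during
$(s_1,\sigma_k]$. If $x$ was isolated in $G(s_1)$, there are at least $k$ such
edges, by the definition of $\sigma_k$. Otherwise he also owns the first edge at
$x$, and Lemma~\ref{lem:process}(c) supplies $k-1$ more. Either way, $x$ has
degree at least $k$ in $B^\circ$.

If $x$ is thin, then all its neighbours form clean pairs with it, by
Lemma~\ref{lem:process}(d) and Claim~\ref{cl:sparse}. If $x$ is not thin, then
it has at least $K_1$ neighbours. Since its ball spans at most one cycle, at
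most two neighbours lie in a component with a cycle or with another neighbour.
Fewer than $K_0$ of the others lie in a component that meets $X$. This leaves at
least $2k$ clean pairs.
\end{proof}

We assume from now on that the conclusions of Claims~\ref{cl:hall}
and~\ref{cl:clean} hold. They do not involve the pairs inside $R$ that arrive
after $s_1$.

\subsection{Vertex-connectivity}
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:deg}]
Let $Y\subseteq V$ with $|Y|<k$. By~\eqref{eq:expand}, every component of
$\Gamma-Y$ has more than $\gamma m$ vertices. As $\Gamma$ is $\gamma m$-joined,
$\Gamma-Y$ is connected. We show that every other vertex of $B^\circ-Y$ has a
path to $R\sm Y$ in $B^\circ-Y$.

A port outside $X$ has $K>k$ neighbours in $R$. For $x\in X$, one of $k$
disjoint territories $U(x,w)$ avoids $Y$. If $w$ is in $R$ or is a port, we are
done, since $w\notin X$. Otherwise, one of the $k\ge2$ paths from $w$ in
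Claim~\ref{cl:ports}(a) avoids $x$. This path lies in $U(x,w)$, so it avoids $Y$
and ends at a port outside $X$. Finally, for a vertex of $W\sm S$, one of its
$k$ paths to the ports avoids $Y$.
\end{proof}

\subsection{Hamilton cycles and perfect matchings}
\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:ham} and~\ref{thm:pm}]
We modify $P$ inside $B^\circ$ until every vertex of $W$ has degree $k$, and
then complete it inside the reservoir.

\emph{Saturating $X$.}
For every $x\in X$, choose $k-d_P(x)$ clean pairs $(x,w)$ with $xw\notin P$. If
$w\in W$ and $d_P(w)=k$, take $Q_w$ from Claim~\ref{cl:ports}(b). Otherwise let
$Q_w$ be the single vertex $w$. The path $Q_w$ does not start with the edge
$wx$, and $w$ is the only neighbour of $x$ in the territory. Hence $Q_w$ lies in
$U(x,w)$, and the paths of different chosen pairs are disjoint.

Form $P'$ from $P$ by adding each chosen edge $xw$ and exchanging the edges in
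and out of $P$ along $Q_w$. Then $P'$ has maximum degree at most $k$, and all
vertices of $X$ have degree $k$. The only vertices whose degree drops are the
far ends of non-trivial paths $Q_w$. So every vertex of $W$ with $P'$-degree
less than $k$ is a port outside $X$. Let $R^*$ be the set of chosen vertices $w$
that lie in $R$; each has $P'$-degree $1$. Since territories are disjoint,
\begin{equation}\label{eq:one}
 \text{every vertex outside $X$ has at most one $B^\circ$-neighbour in $R^*$.}
\end{equation}

We check that $P'$ is acyclic. A cycle $C$ in $P'$ would contain an edge of
$P'\sm P$, and hence a vertex of $Q_w$ for some chosen pair $(x,w)$. Follow $C$
from that vertex in both directions, stopping if $x$ is reached. A run of edges
of $P$ has length less than $1/\eta$. So a run that starts on $Q_w$ stays in
$U(x,w)$ unless it reaches $x$. The edges of $P'\sm P$ that come from other
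pairs have no end in $U(x,w)$. So the edge following the run comes from $(x,w)$,
and it leads to $Q_w$ or to $x$. By induction $C$ lies in $U(x,w)\cup\{x\}$,
which induces a tree. This is a contradiction.

\emph{Saturating $W$.}
By~\eqref{eq:one}, every port $y\notin X$ has two vertices of its triple outside
$R^*$. Join $y$ to $k-d_{P'}(y)$ of them. The resulting subgraph $P''$ of
$B^\circ$ is acyclic and has no edge inside $R$. It has degree $k$ on $W$,
degree $1$ on a set $Y\subseteq R_1\cup R^*$, and degree $0$ on $R\sm Y$.
By~\eqref{eq:expand} and~\eqref{eq:one},
\begin{equation}\label{eq:left}
 |N_\Gamma(A)\sm Y|\ge(K-1)|A|\ge2|A|\qquad
 \text{for all $A\subseteq R$ with $|A|\le\gamma m$.}
\end{equation}

In case (H), $P''$ consists of disjoint paths whose interiors cover $W$ and
whose ends form $Y$. Let $M$ be the set of pairs of ends of these paths, and let
$\Gamma'=\Gamma$. A spanning $M$-cycle on $R$ then yields a Hamilton cycle on
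$V$. In case (M), $P''$ is a matching with vertex set $W\cup Y$, so $|R\sm Y|$
is even. Let $M=\varnothing$ and $\Gamma'=\Gamma-Y$. A Hamilton cycle on
$R\sm Y$ then completes $P''$ to a perfect matching.

\emph{Sprinkling.}
In both cases, \eqref{eq:left} shows that all components of $\Gamma'$ have more
than $\gamma m$ vertices, so $\Gamma'$ is connected. Thus $\Gamma'$, and every
graph obtained from it by adding edges, satisfies the hypotheses of
Lemma~\ref{lem:boost} with $a=\gamma m$. We chose $\Gamma'$ and $M$ without
looking at the edges of Stage V. Expose these edges now in their order of
arrival, and add to $\Gamma'$ those that lie inside $V(\Gamma')$.

Until there is a spanning $M$-cycle, there are at least $\gamma^2m^2/2$
boosters, of which only $O(n)$ arrived before time $s_1$. So boosters arrive at
rate at least $\gamma^2m^2/(3n)$. At most $m$ of them are needed, while a
Poisson process of this rate has on average $(2+o(1))m$ points during Stage V.
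Hence \whp{} a spanning $M$-cycle appears. Since Stage V \whp{} ends before
$\sigma_k$, all its edges belong to $B_{\tau_k}$.
\end{proof}

\section{Spanning subgraphs: lower bounds}\label{sec:lower}
Fix a strategy for one of our properties at step $\tau_k$. Write $B=B_{\tau_k}$,
and let $p=p(n)$ be the probability of failure. In every case, success implies
that $B$ has minimum degree at least $k$.

\subsection{The first edges}
Let $y_1$ be the number of edges of $F$ that are missing from $B$.

\begin{lemma}\label{lem:first}
For every fixed $s>0$ we have $\E y_1\le(e^sp+e^{-s}+o(1))n$.
\end{lemma}

\begin{proof}
Let $I$ be the set of vertices whose first edge arrives by time $s$ and is
rejected. Let $I'\subseteq I$ consist of those that have degree $1$ in $G(s)$.
Edges arrive at a given vertex at rate less than $1$. Conditioning on the moment
of rejection therefore gives $\E|I'|\ge e^{-s}\E|I|$. Also,
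$\E y_1\le\E|I|+(e^{-s}+o(1))n$. It thus suffices to show that
$p\ge(1-o(1))\E|I'|/n$.

Condition on the history up to time $s$. Give \emph{all} pairs fresh exponential
clocks of mean $n$, and use these to continue the process on the pairs that have
not yet arrived. The fresh clocks by themselves define a random graph process.
By Lemma~\ref{lem:process}(a), \whp{} a single vertex $v^*$ is the last to reach
degree $k$ in it.

Let $v\in I'$ have neighbour $u$ in $G(s)$. By symmetry, with probability
$(1-o(1))/n$ we have $v^*=v$ and $vu$ is not among the first $k$ fresh edges at
$v$. In that event the original process has minimum degree at least $k$ strictly
before the $k$th fresh edge at $v$ appears. So Builder owns at most $k-1$ edges
at $v$ at time $\sigma_k$, and he fails. These events are disjoint for distinct
$v\in I'$.
\end{proof}

\subsection{The last edge}
Suppose that the goal is a perfect matching ($k=1$) or a Hamilton cycle ($k=2$).
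Call a vertex of a graph \defn{blocked} if it has at least $k$ neighbours of
degree exactly $k$. Let $y_2$ be the number of blocked vertices of $B$. For the
other goals, put $y_2=0$. The next lemma is a quantitative form of Anastos's
observation in~\cite{Ana}.

\begin{lemma}\label{lem:last}
$\E y_2\le(p+o(1))n$.
\end{lemma}

\begin{proof}
Condition on $\tau_k=t$ and on the history of the first $t-1$ steps. By
Lemma~\ref{lem:process}(a), we may assume that exactly one vertex $v$ has degree
less than $k$ in $G_{t-1}$. The next edge is $vw$, where $w$ is uniform among
the $n-k$ non-neighbours of $v$. If $w$ is blocked in $B_{t-1}$, then in
$B_{t-1}+vw$ it has $k+1$ neighbours of degree at most $k$. So this graph has no
spanning $k$-regular subgraph, and Builder fails. Hence the expected number of
blocked vertices of $B_{\tau_k-1}$ is at most $(p+o(1))n$. One more edge creates
at most $2k$ new blocked vertices.
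\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:deg}--\ref{thm:pm}]
Let $c$ be the constant in the relevant theorem. We claim that, outside an event
of probability $o(1)$, success implies
\begin{equation}\label{eq:lower}
 e(B)\ge(c-o(1))n-y_1-y_2.
\end{equation}

If $B$ has minimum degree at least $k$, then
$2e(B)\ge\sum_v\max\{d_F(v),k\}-2y_1$, and~\eqref{eq:degsum} applies.

If $B$ has a perfect matching, then its leaves have distinct neighbours, all of
which are blocked. So $B$ has at most $y_2$ leaves and no isolated vertex. Hence
$2e(B)\ge\sum_v\max\{d_F(v),2\}-2y_1-y_2$, and~\eqref{eq:degsum} applies again.

Suppose that $B$ has a Hamilton cycle $C$. Let $J=F\cap B$ and
$P=E(C)\cap E(J)$. Let $Z$ consist of all vertices of degree at least $3$ in
$B$, together with one $C$-neighbour of each blocked vertex. Then every vertex
has a $C$-neighbour in $Z$, and both ends of every edge outside $C$ are in $Z$.
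So $(P,Z)$ is a plan for $J$. Since $q(v)\le d_B(v)-2$,
\[
 \cost(P,Z)\le n+\frac12\sum_v(d_B(v)-2)+\frac{y_2}2=e(B)+\frac{y_2}2.
\]
Counting $C$-neighbours in $Z$ gives $2|Z|\ge n+n_2$, so $\beta\le0$
by~\eqref{eq:beta}. Thus for every $\lambda\in[0,\frac12]$,
Lemma~\ref{lem:plans}(a) yields
\[ e(B)+y_2/2\ge f_\lambda(J)\ge f_\lambda(F)-y_1 . \]
Now~\eqref{eq:lower} follows from~\eqref{eq:hF}.

Finally, let the budget be at most $(c-\eps)n$, where $0<\eps\le1$.
By~\eqref{eq:lower}, success requires $y_1+y_2\ge\eps n/2$, except with
probability $o(1)$. Apply Markov's inequality, Lemma~\ref{lem:last}, and
Lemma~\ref{lem:first} with $e^{-s}=\eps/4$. This gives
\[
 1-p\le\frac2\eps\Big(\frac{4p}\eps+\frac\eps4+p\Big)+o(1),
\]
and hence $p\ge\eps^2/22-o(1)$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclude}
Each constant found here is the cost of an offline problem: complete the forest
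$F$ to a graph that satisfies a local condition. Once the first edges and the
last edge are accounted for, deciding online costs Builder only $o(n)$.

We do not know whether $\fh$ has a closed form. A first question is whether the
maximum in~\eqref{eq:h} is attained at $\lambda=\frac14$. If it is,
then~\eqref{eq:quarter} turns $\fh-\frac54$ into a single series with
non-negative terms.

Below the thresholds, our lower bounds show only that the failure probability is
bounded away from zero. It would be interesting to find the best success
probability as a function of $b/n$. In particular, can Builder be Hamiltonian at
$\tau_2$, with probability bounded away from zero, on a budget of $(1+\eps)n$?

For Hamiltonicity the optimal budget falls from $\fh n$ at step $\tau_2$ to
$(1+o(1))n$ at step $(1+O(1/\log\log n))\tau_2$~\cite{Ana}. How many additional
steps are really needed for this drop? Is it enough that their number divided by
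$n$ tends to infinity? One may also ask for the budget constant of $j$
edge-disjoint Hamilton cycles at $\tau_{2j}$.

\end{document}
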